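\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Ol}{\mathcal{O}}

\begin{document}
\title[Nonpeak points without point derivations]{Unimodular tuples, and
nonpeak points \\ without point derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonpeak point of a uniform algebra on a metrizable space
need not carry any nonzero point derivation, continuous or not. This
settles a question recorded by Ghosh and Izzo. There are examples with no
nonzero point derivation anywhere: one has two generators, one comes from
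a nontrivial polynomial hull in $\Co^3$, and one has a nontrivial Gleason
part. The main tool is a factorization theorem for commutative Banach
algebras which requires no approximate identity.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a {\em uniform algebra}, that is, a closed, unital, point
separating subalgebra of $C(\Omega)$, where $\Omega$ is compact and
Hausdorff. A {\em point derivation} at a character $\phi$ of $A$ is a
linear functional $d$ on $A$ such that
$$d(ab) = \phi(a)\, d(b) + d(a)\, \phi(b) \; , \qquad a, b \in A .$$
Continuity of $d$ is not assumed. Write $M$ for the kernel of $\phi$, and
$M^2$ for the linear span of the products of two elements of $M$. There is
no nonzero point derivation at $\phi$ exactly when $M^2 = M$, and there is
no continuous one exactly when $M^2$ is dense in $M$.

If $\phi$ is a peak point then $M$ has a bounded approximate identity, and
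so $M^2 = M$ by Cohen's factorization theorem \cite{Coh,CF}. Browder
\cite{Br} proved the converse for the algebras $R(K)$, with $K$ compact in
the plane: every nonpeak point carries a nonzero point derivation. These
derivations may all be discontinuous, as Wermer \cite{We} showed. For
nonseparable uniform algebras the converse fails. One may use Hoffman's
one-point parts of $H^\infty$ \cite{Ho}, or Cole's algebras in which every
function is a square \cite{Col} (see also \cite{Si}).

In the separable case the known constructions remove the continuous point
derivations. Thus Cole, Ghosh and Izzo \cite{CGI} found a nontrivial
polynomial hull in $\Co^3$ without continuous point derivations, and Izzo
\cite{Iz} found a logmodular example on a metrizable space. Ghosh and Izzo
\cite{GI} constructed a uniform algebra with a nontrivial Gleason part and
no point derivations at all. They describe as a difficult open question
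whether there is a uniform algebra on a {\em metrizable} space, with or
without nontrivial Gleason parts, having no nonzero point derivation at
some nonpeak point. The obstacle is that a construction in countably many
steps factors only a dense set of functions. An arbitrary element of $M$
is then at best an infinite sum of products, whereas a finite sum is
needed.

We answer this question affirmatively, in both of its forms:

\begin{itemize}
\item[(i)] The big disk algebra of a countable dense subgroup of $\Rl$ has
no nonzero point derivation at its center (Corollary \ref{big}).

\item[(ii)] There is a compact $X \subset \Co^3$ with
$\widehat{X} \neq X$, such that $P(X)$ has no nonzero point derivations
(Theorem \ref{hull}).

\item[(iii)] There is a uniform algebra on a compact metrizable space with
a nontrivial Gleason part and no nonzero point derivations (Theorem
\ref{part}).

\item[(iv)] There is a compact polynomially convex $X \subset \Co^2$ such
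that $P(X)$ has nonpeak points but no nonzero point derivations (Theorem
\ref{two}). So Browder's theorem does not extend to two variables.
\end{itemize}

Our main device resembles an idea of Blecher and Jarosz \cite{BJ}. In their
study of the modules $Af$, they replace a pair of functions with $hk = 1$
by a pair of tuples $H, K$ with $H.K = \sum_i H_i K_i = 1$. We use such
pairs for a different purpose. Suppose that a function has been written as
$g.h$, for tuples $g$ and $h$. If also $g.K = 0$ and $H.h = 0$, then
\begin{equation}
(g + \sigma H).(h + \tau K) = g.h + \sigma \tau \; . \label{idea}
\end{equation}
Thus one more product $\sigma\tau$ has been absorbed, and the tuples have
not become longer. For tuples of length one such $H$ and $K$ exist only if
$g = h = 0$. With a small correction to (\ref{idea}), we will see that
length two leaves enough room to repeat the step forever.

In Part A we turn this into a factorization theorem. If the finite subsets
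of a commutative Banach algebra have approximate common divisors, with
bounded quotients, then every element is a sum of four products. Unlike
the tuples in \cite{BJ}, ours come with no norm estimates. We get around
this by building two factorizations in turn, each of which absorbs the
error left by the other. That device is similar to the one by which
Erd\H{o}s \cite{Er} wrote every real number as a sum of two Liouville
numbers. Factorization without approximate identities in other Banach
algebras is studied by Willis \cite{Wi}, and by Dales, Feinstein and Pham
\cite{DFP}.

In Part B we give two ways to produce common divisors. The first is to
adjoin weighted modules of the kind studied in \cite{BJ}. It removes the
point derivations at any finite set of characters of any separable uniform
algebra, without changing their Gleason distances. The second uses square
roots on Riemann surfaces, and it treats all the characters at once.

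In Part C we construct the algebras in (ii), (iii) and (iv). They are
built from root extensions, a method due to Cole \cite{Col}.

\section{Notations and definitions}

We write $\Di$ for the open unit disk and $\T$ for its boundary. The
maximal ideal space of a uniform algebra $A$ is denoted by $M_A$, and it
is metrizable if $A$ is separable. In that case a character is a peak
point if and only if its kernel has a bounded approximate identity.
Characters $\phi$ and $\psi$ lie in the same Gleason part if
$\Vert \phi - \psi \Vert < 2$. For compact $X \subset \Co^n$, the uniform
closure of the polynomials on $X$ is $P(X)$, and its maximal ideal space
is the polynomial hull $\widehat{X}$. General background may be found in
\cite{Gam}.

For a commutative Banach algebra $I$ we write $I^2$ for the linear span of
the products of two elements. We write $c_0(I)$ for the space of null
sequences in $I$, with the supremum norm. We say that {\em squares are
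dense} in $I$ if $\{f^2 : f \in I\}$ is dense.

If $E$ is a Banach module over a commutative unital Banach algebra $A$,
then $E^{(2)}$ is the space of pairs from $E$, with the maximum norm. As
in \cite{BJ}, we put $v.y = v_1y_1 + v_2y_2$, for $v \in A^{(2)}$ and
$y \in E^{(2)}$. A tuple $v \in A^{(2)}$ is {\em unimodular} if $v.w = 1$
for some $w \in A^{(2)}$.

\begin{definition} \label{def}
A commutative Banach algebra $I$ has {\em approximate common divisors},
with bound $C \geq 1$, if for all $f_1, \dots, f_n \in I$ and $\delta > 0$
there exist $t, q_1, \dots, q_n \in I$ such that
$$\Vert t \Vert \leq 1 \; , \qquad \Vert q_i \Vert \leq C \Vert f_i \Vert
\; , \qquad \Vert f_i - t q_i \Vert < \delta \qquad (1 \leq i \leq n) .$$
\end{definition}

An algebra with a bounded approximate identity has this property, with
$q_i$ a scalar multiple of $f_i$. In our examples $q_i$ will be far from
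any such multiple.

The next remark will be used several times.

\begin{lemma} \label{fin}
Let $F$ be a finite set of characters of a uniform algebra $A$, and let
$J$ be the intersection of their kernels. If $J^2 = J$, then there is no
nonzero point derivation at any $\phi \in F$.
\end{lemma}

\begin{proof}
A point derivation at $\phi$ vanishes on $J^2 = J$, so it induces a point
derivation $d$ on $A/J \cong \Co^F$. This algebra is spanned by
idempotents. If $p$ is an idempotent then $d(p) = 2\phi(p) d(p)$, and
$\phi(p)$ is $0$ or $1$. Hence $d(p) = 0$.
\end{proof}

\vspace{3 mm}

\begin{center}
Part A.
\end{center}

\section{A factorization theorem}

In the two lemmas of this section, $I$ is a commutative Banach algebra
which has approximate common divisors with bound $C$. We let $A$ be the
unitization of $I$, and we regard $E = c_0(I)$ as a Banach $A$-module.

\begin{lemma} \label{sq}
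Given $\gamma \in I$, $e \in E$ and $\delta > 0$, there are $t, a \in I$
and $q \in E$ such that
$$\Vert t \Vert \leq 1 \; , \quad \Vert q \Vert \leq C^4 \Vert e \Vert
\; , \quad \Vert \gamma - ta \Vert < \delta \; , \quad
\Vert e - t^2 q \Vert < \delta \; .$$
\end{lemma}

\begin{proof}
Let $f_1, \dots, f_n \in I$ and $\delta' > 0$. Three successive
applications of Definition \ref{def} give elements with
$$\Vert f_i - t_1 p_i \Vert < \delta' \; , \quad
\Vert p_i - t_2 r_i \Vert < \delta' \; , \quad
\Vert t_k - t a_k \Vert < \delta' \quad (k = 1,2) .$$
Here $t_1, t_2$ and $t$ have norm at most one,
$\Vert r_i \Vert \leq C^2 \Vert f_i \Vert$, and
$\Vert a_k \Vert \leq C$. Set $q_i = a_1 a_2 r_i$. Then
$\Vert q_i \Vert \leq C^4 \Vert f_i \Vert$, and
$$\Vert f_i - t^2 q_i \Vert \leq
\bigl( 2 + (1+C) C^2 \Vert f_i \Vert \bigr) \delta' \; .$$
Apply this, with $\delta'$ small, to $\gamma$ together with a sufficiently
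long initial segment of $e$. Let $a$ be $t$ times the quotient obtained
for $\gamma$. Let $q$ consist of the other quotients, followed by zeros.
\end{proof}

Call a pair $(g,h) \in I^{(2)} \times E^{(2)}$ {\em admissible} if
$$g = \gamma v \quad \text{and} \quad h = \gamma y \; ,$$
for some $\gamma \in I$, some $y \in E^{(2)}$, and some unimodular
$v \in A^{(2)}$. The pair $(0,0)$ is admissible. The next lemma is the
corrected form of (\ref{idea}).

\begin{lemma} \label{absorb}
Let $(g,h)$ be admissible and let $\eta > 0$. Then there is an
$\epsilon > 0$ with the following property. For every $e \in E$ with
$\Vert e \Vert < \epsilon$, and every $\delta > 0$, there is an admissible
pair $(g',h')$ such that
$$\Vert g' - g \Vert < \eta \; , \qquad \Vert h' - h \Vert < \eta \; ,
\qquad \Vert g'.h' - g.h - e \Vert < \delta \; .$$
\end{lemma}

\begin{proof}
Write $g = \gamma v$ and $h = \gamma y$ as above, and choose
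$w \in A^{(2)}$ with $v.w = 1$. The tuples $H = (-w_2, w_1)$ and
$K = (-v_2, v_1)$ satisfy
\begin{equation}
H.K = 1 \; , \qquad v.K = 0 \; , \qquad H.w = 0 \; . \label{HK}
\end{equation}
Put $\kappa = H.y \in E$. Choose $s > 0$, and then $\epsilon > 0$, so
small that
$$s \Vert H \Vert < \frac{\eta}{2} \; , \qquad
s \Vert \kappa \Vert \Vert w \Vert < \frac{\eta}{4} \; , \qquad
\frac{C^4 \epsilon \Vert K \Vert}{s} < \frac{\eta}{4} \; .$$

Now suppose that $\Vert e \Vert < \epsilon$. Let $t, a, q$ be given by
Lemma \ref{sq} for $\gamma$ and $e$, with a tolerance $\delta'$ to be
fixed below. Define
$$v' = av + sH \; , \qquad y' = ay - s \kappa w + s^{-1} q K \; ,$$
and set $g' = t v'$ and $h' = t y'$. By (\ref{HK}) we have $v'.K = s$, so
$v'$ is unimodular and $(g',h')$ is admissible. Using (\ref{HK}) again,
$$v'.y' = a^2 \, v.y - sa\kappa + sa \, H.y + q = a^2 \, v.y + q \; .$$
Therefore
\begin{align*}
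g' - g &= (ta - \gamma) v + st H \; , \\
h' - h &= (ta - \gamma) y - st \kappa w + s^{-1} t q K \; , \\
g'.h' - g.h - e &= \bigl( (ta)^2 - \gamma^2 \bigr) \, v.y
+ (t^2 q - e) \; .
\end{align*}
In each of the first two lines, the terms after the first contribute less
than $\eta/2$ to the norm. All the other terms on the right tend to $0$
with $\delta'$, since $\gamma, v$ and $y$ are fixed. So the three
inequalities hold if $\delta'$ is small enough.
\end{proof}

\begin{theorem} \label{main}
Let $I$ be a commutative Banach algebra with approximate common divisors.
For every null sequence $(f_n)$ in $I$ there are $g_1, \dots, g_4 \in I$,
and null sequences $(h_{1,n}), \dots, (h_{4,n})$ in $I$, such that
$$f_n = g_1 h_{1,n} + g_2 h_{2,n} + g_3 h_{3,n} + g_4 h_{4,n}
\qquad \text{for all } n .$$
In particular every element of $I$ is a sum of four products, and
$I^2 = I$.
\end{theorem}

The proof is at the end of the section. Our first application already
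answers the question in the introduction.

Let $\Gamma$ be a dense subgroup of $\Rl$, given the discrete topology,
and let $G$ be its compact dual group. Each $r \in \Gamma$ defines a
character $\chi_r$ of $G$. The {\em big disk algebra} $A_\Gamma$ of Arens
and Singer \cite{AS} is the closed span in $C(G)$ of
$\{\chi_r : r \geq 0\}$. Integration against Haar measure is a
multiplicative functional $\phi_0$ on $A_\Gamma$, called the {\em center}.

\begin{corollary} \label{big}
The center is not a peak point of $A_\Gamma$, and there is no nonzero
point derivation there. If $\Gamma$ is countable then $G$ is metrizable.
\end{corollary}

\begin{proof}
Since $\phi_0(\chi_r) = 0$ for $r > 0$, and $|\chi_r| = 1$ on $G$, the
center is not a point of $G$. So it is not a peak point. Its kernel $M$ is
the closed span of $\{\chi_r : r > 0\}$.

Given $f_1, \dots, f_n \in M$, approximate each $f_i$ by a finite linear
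combination $p_i$ of these characters, with
$\Vert p_i \Vert \leq \Vert f_i \Vert$. Choose a positive $r \in \Gamma$
smaller than every frequency which occurs in the $p_i$. Then
$t = \chi_r$ and $q_i = \chi_{-r} \, p_i$ belong to $M$. We have
$tq_i = p_i$, $\Vert t \Vert = 1$ and
$\Vert q_i \Vert = \Vert p_i \Vert$. Thus $M$ has approximate common
divisors, and $M^2 = M$ by Theorem \ref{main}. The last assertion is
standard.
\end{proof}

\noindent {\bf Example.} Take $\Gamma = \Z + \alpha \Z$ with $\alpha$
irrational. Then $A_\Gamma$ is the Dirichlet algebra of continuous
functions on $\T^2$ whose Fourier coefficients vanish at all $(m,n)$ with
$m + \alpha n < 0$. Each function in this algebra with mean zero is a sum
of four products of two such functions.

\begin{corollary} \label{ell}
If $\Gamma$ is a dense subgroup of $\Rl$, then every element of the
convolution algebra $\ell^1(\Gamma \cap (0,\infty))$ is a sum of four
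products.
\end{corollary}

\begin{proof}
Translation preserves the $\ell^1$ norm, so the last proof applies with
point masses in place of the $\chi_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Let $f = (f_n) \in E$. We construct admissible pairs $(g^k, h^k)$ for
$k \geq 0$, where $k$ is an index and not a power. The first two are both
$(0,0)$. Once $(g^k,h^k)$ is known, let $\epsilon_k \leq 2^{-k}$ be a
positive number supplied by Lemma \ref{absorb} for this pair and
$\eta = 2^{-k}$. We will arrange that the errors
$$e^k = f - g^{k-1}.h^{k-1} - g^k.h^k$$
satisfy
\begin{equation}
\Vert e^k \Vert < \epsilon_{k-1} \qquad (k \geq 1) . \label{err}
\end{equation}
After multiplying $f$ by a small scalar we may assume that (\ref{err})
holds for $k = 1$.

Suppose that the pairs up to $(g^k,h^k)$ have been chosen, and that
(\ref{err}) holds for $k$. Apply Lemma \ref{absorb} to the {\em earlier}
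pair $(g^{k-1}, h^{k-1})$, with $e = e^k$ and $\delta = \epsilon_k$. Call
the resulting pair $(g^{k+1},h^{k+1})$. It lies within $2^{-(k-1)}$ of
$(g^{k-1},h^{k-1})$. Moreover
$$e^{k+1} = e^k + g^{k-1}.h^{k-1} - g^{k+1}.h^{k+1}$$
has norm less than $\epsilon_k$, which is (\ref{err}) for $k+1$.

The pairs with even index form a Cauchy sequence in
$I^{(2)} \times E^{(2)}$, and so do those with odd index. Let their limits
be $(g,h)$ and $(\tilde g, \tilde h)$. Since $e^k \to 0$, we obtain
$f = g.h + \tilde g . \tilde h$.
\end{proof}

\vspace{3 mm}

\begin{center}
Part B.
\end{center}

\section{Common divisors from weighted modules}

For a continuous function $\rho \geq 0$ on $\Omega$, the closure of
$A\rho$ in $C(\Omega)$ is one of the function modules of \cite{BJ}. By
choosing $\rho$ suitably, and adjoining a copy of this module to $A$, one
can give any finite set of functions a common divisor.

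\begin{lemma} \label{weight}
Let $A$ be a uniform algebra on a compact metrizable space $\Omega$, and
let $F \subset M_A$ be finite. Let $f_1, \dots, f_n$ be nonzero elements
of $A$ which vanish on $F$. Then there are a separable uniform algebra
$A'$ containing $A$ isometrically, and an $A$-linear projection
$P : A' \to A$ of norm one, such that:
\begin{itemize}
\item[(i)] $\phi \circ P$ is a character of $A'$ for each $\phi \in F$;
\item[(ii)] $f_i = tq_i$, where $t, q_i \in A'$ are annihilated by these
characters, $\Vert t \Vert \leq 1$, and
$\Vert q_i \Vert \leq \Vert f_i \Vert$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho = \max_i \, (|f_i| / \Vert f_i \Vert)^{1/2}$, and let
$$\Omega' = \{ (x,\zeta) \in \Omega \times \Co : |\zeta| = \rho(x) \} .$$
This compact space maps onto $\Omega$, so that $A \subset C(\Omega')$. Let
$t(x,\zeta) = \zeta$. Let $q_i = f_i/t$ where $t \neq 0$, and $q_i = 0$
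elsewhere. Since $|q_i| \leq \Vert f_i \Vert \rho$, the $q_i$ are
continuous. Clearly $f_i = tq_i$, and the norm estimates in (ii) hold. Let
$A'$ be the closed algebra generated by $A$, $t$ and the $q_i$. (Its
submodule $At$ is an isometric copy of $A\rho$.)

Let $P$ be the operation of averaging over rotations of $\zeta$. The
monomials $a t^k q^\alpha$, with $a \in A$, $k \geq 0$ and $\alpha$ a
multi-index, span a dense subspace of $A'$. We have
$P(a t^k q^\alpha) = a f^\alpha$ if $k = |\alpha|$, and
$P(a t^k q^\alpha) = 0$ otherwise. So $P$ is an $A$-linear projection of
norm one from $A'$ onto $A$. If $\phi \in F$ then $\phi \circ P$ agrees
with $\phi$ on $A$, and it vanishes on every monomial with
$k + |\alpha| > 0$. Hence it is multiplicative, and it annihilates $t$ and
the $q_i$.
\end{proof}

\begin{theorem} \label{embed}
Let $A$ be a separable uniform algebra, and let $F \subset M_A$ be finite.
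Then $A$ is contained isometrically in a separable uniform algebra $B$, to
which each $\phi \in F$ extends as a character $\tilde\phi$, so that:
\begin{itemize}
\item[(i)] there is no nonzero point derivation at $\tilde\phi$;
\item[(ii)] $\Vert \tilde\phi - \tilde\psi \Vert = \Vert \phi - \psi
\Vert$ for $\phi, \psi \in F$;
\item[(iii)] if $\phi$ is not a peak point, then neither is $\tilde\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{weight} repeatedly to obtain
$A = A_0 \subset A_1 \subset \cdots$, extending the characters in $F$ at
each step. Let $J_j \subset A_j$ be the intersection of the kernels of the
extended characters, and fix a countable dense subset $D_j$ of $J_j$. By a
diagonal enumeration we can ensure that the nonzero members of each finite
subset of each $D_j$ are treated together at some step.

Let $B$ be the completion of $\bigcup_j A_j$. The projections combine to
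give an $A$-linear projection $P : B \to A$ of norm one, and
$\tilde\phi = \phi \circ P$ is a character for $\phi \in F$. This gives
(ii). If $(e_\lambda)$ is a bounded approximate identity for
$\ker \tilde\phi$, then $(P e_\lambda)$ is one for $\ker \phi$. This gives
(iii).

Let $J = \bigcap_{\phi \in F} \ker \tilde\phi$. For $\phi \in F$ choose
$p_\phi \in A$ which is $1$ at $\phi$ and $0$ on the rest of $F$. The map
$b \mapsto b - \sum_\phi \tilde\phi(b) p_\phi$ is a bounded projection of
$B$ onto $J$, and it takes $A_j$ into $J_j$. So $\bigcup_j J_j$ is dense
in $J$. It follows that $J$ has approximate common divisors with bound
$2$. Now (i) follows from Theorem \ref{main} and Lemma \ref{fin}.
\end{proof}

\section{Common divisors from roots}

The last theorem says nothing about the remaining characters of $B$. To
handle all of the characters together we turn to roots. They allow one to
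drop the norm condition from Definition \ref{def}.

\begin{lemma} \label{root}
Let $I$ be a closed ideal in a uniform algebra $B$, and suppose that
squares are dense in $I$. Suppose also that for all
$f_1, \dots, f_n \in I$ and $\delta > 0$, there are $u \in I$ and
$b_1, \dots, b_n \in B$ with $\Vert f_i - u b_i \Vert < \delta$. Then $I$
has approximate common divisors with bound $2$.
\end{lemma}

\begin{proof}
We may assume that the $f_i$ are nonzero, and that
$\delta < \Vert f_i \Vert/4$ for all $i$. Choose $u$ and $b_i$ as in the
statement, scaled so that $\Vert u \Vert < 1$. Let $k \geq 2$ be a power
of $2$ so large that
$$\bigl( \tfrac{5}{4} \Vert f_i \Vert \bigr)^{1 - 1/k} \,
\Vert b_i \Vert^{1/k} \leq 2 \Vert f_i \Vert \qquad (1 \leq i \leq n) .$$
Since squares are dense in $I$, so are $k$th powers. Hence there is a
$t \in I$ with $\Vert t \Vert^k = \Vert t^k \Vert < 1$ and
$\Vert f_i - t^k b_i \Vert < \delta$ for all $i$. Set
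$q_i = t^{k-1} b_i \in I$. Then $\Vert f_i - tq_i \Vert < \delta$. The
pointwise identity $|q_i|^k = |t^k b_i|^{k-1} |b_i|$ shows that
$\Vert q_i \Vert \leq 2 \Vert f_i \Vert$.
\end{proof}

By a {\em tower} we mean the following data, for $j \geq 0$:
\begin{itemize}
\item a Riemann surface $S_j$, possibly disconnected, with no compact
component;
\item a nonempty compact set $K_j \subset S_j$;
\item a holomorphic map from a neighborhood of $K_{j+1}$ into $S_j$, which
takes $K_{j+1}$ onto $K_j$.
\end{itemize}
The inverse limit $\Omega$ of the $K_j$ is compact and metrizable. Let
$\Ol_j \subset C(\Omega)$ consist of the pullbacks of the functions
holomorphic near $K_j$. The {\em algebra of the tower} is the closure $B$
of $\bigcup_j \Ol_j$. For $F \subset \Omega$, let $I(F)$ be the closure of
the set of functions in $\bigcup_j \Ol_j$ which vanish on $F$. This is a
closed ideal of $B$, and $I(\emptyset) = B$.

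\begin{proposition} \label{tower}
Suppose that $F \subset \Omega$ has finite image in each $K_j$, and that
squares are dense in $I = I(F)$. Then for every $x \in \Omega$ the ideal
$I_x = \{ f \in I : f(x) = 0 \}$ satisfies $I_x^2 = I_x$.
\end{proposition}

\begin{proof}
We first check that $I_x = I(F \cup \{x\})$, and that squares are dense in
$I_x$. Both are clear if $I_x = I$. Otherwise there is a
$p \in \bigcup_j \Ol_j$ which vanishes on $F$ and has $p(x) = 1$. The
bounded projection $f \mapsto f - f(x)p$ of $I$ onto $I_x$ then gives the
first claim. For the second, suppose that $g_n \in I$ and
$g_n^2 \to f \in I_x$. Then $(g_n)$ is bounded and $g_n(x) \to 0$, so that
$(g_n - g_n(x)p)^2 \to f$.

By the first claim, any $f_1, \dots, f_n \in I_x$ can be approximated by
functions $\tilde f_i$ in a single $\Ol_j$ which vanish on
$F \cup \{x\}$. Let $F_j$ be the image of $F \cup \{x\}$ in $K_j$. Every
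divisor on a noncompact Riemann surface is the divisor of a meromorphic
function \cite[\S 26]{Fo}. So there is a holomorphic $u$ on $S_j$ with a
simple zero at each point of $F_j$, and no other zeros. Then $u \in I_x$,
and $\tilde f_i = u b_i$ with $b_i \in \Ol_j$. Thus Lemma \ref{root}
applies to $I_x$, and Theorem \ref{main} completes the proof.
\end{proof}

\vspace{3 mm}

\begin{center}
Part C.
\end{center}

\section{Hulls and Gleason parts without point derivations}

Both theorems of this section come from one tower of algebraic curves.
Start with $L_0 = \Co(z)$. Given a finite extension $L_j$ of $L_0$, let
$R_j$ be the integral closure of $\Co[z]$ in $L_j$. This is the coordinate
ring of a smooth irreducible affine curve $S_j$, and $z : S_j \to \Co$ is
a finite map. Put $K_j = \{ s \in S_j : |z(s)| \leq 1 \}$, and give $R_j$
the supremum norm on $K_j$. Let $J_j$ be the ideal of those functions in
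$R_j$ which vanish on the finite set where $z = \pm \frac12$. Fix
countable dense subsets $D_j \subset R_j$ and $D_j' \subset J_j$.

We pass to the next field by setting $L_{j+1} = L_j(\sqrt{f_j})$, for some
$f_j \in R_j$. A diagonal enumeration lets us choose the $f_j$ so that
every member of $D_i \cup D_i'$ occurs as $f_j$ for some $j \geq i$. The
maps $S_{j+1} \to S_j$ are finite and surjective, so we have a tower. Let
$\Omega$ be its inverse limit and $B$ its algebra. Let $Z \subset \Omega$
be the set where $z = \pm\frac12$, and put $J = I(Z)$.

\begin{lemma} \label{facts}
With this notation:
\begin{itemize}
\item[(i)] $\bigcup_j R_j$ is dense in $B$, and $\bigcup_j J_j$ is dense
in $J$;
\item[(ii)] squares are dense in $B$ and in $J$;
\item[(iii)] $M_B = \Omega$, and each function in $B$ attains its norm on
the set $\Omega_1$ where $|z| = 1$.
\end{itemize}
\end{lemma}

\begin{proof}
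(i) A finite set of generators of $R_j$ which includes $z$ embeds $S_j$ as
a closed submanifold of some $\Co^p$, and then $K_j$ is polynomially
convex. By the Oka--Weil theorem $R_j$ is dense in $\Ol_j$. If a function
in $\Ol_j$ vanishes on $Z$, then its approximants can be corrected to lie
in $J_j$, by interpolation on the finite image of $Z$ in $K_j$.

(ii) Each member of $D_i$ has a square root in some $R_j$. Each member of
$D_i'$ has a square root in some $J_j$.

(iii) A character of $B$ restricts on $R_j$ to evaluation at a point of
$S_j$. This point lies in $K_j$, since $\Vert z \Vert = 1$. These points
are compatible, and so they define a point of $\Omega$. The last assertion
follows from the maximum principle on $S_j$.
\end{proof}

\begin{lemma} \label{gen}
There are $w_1, w_2 \in B$ such that the polynomials in $z, w_1, w_2$ are
dense in $B$.
\end{lemma}

\begin{proof}
We claim that each $w \in R_j^{(2)}$ is a limit of pairs
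$w' \in R_j^{(2)}$ such that $\Co[z,w_1',w_2'] = R_j$. Let
$a_1, \dots, a_p$ generate $R_j$. For
$\lambda = (\lambda_{il}) \in \Co^{2p}$, set
$w_i^\lambda = w_i + \sum_l \lambda_{il} a_l$.

The pairs $(s,s')$ of distinct points of $S_j$ with $z(s) = z(s')$ form a
variety of dimension at most one. For each such pair, the condition
$w^\lambda(s) = w^\lambda(s')$ defines an affine subspace of codimension
two in $\Co^{2p}$. At each of the finitely many zeros $s$ of $dz$, the
condition $dw^\lambda(s) = 0$ also has codimension two. So for $\lambda$
outside a proper algebraic subset, the map $(z,w^\lambda) : S_j \to \Co^3$
is an injective immersion. It is finite because $z$ is finite. Hence it is
an isomorphism onto a closed subvariety \cite[Theorem 14.9]{Ha}. Letting
$\lambda \to 0$ proves the claim.

For $a \in \bigcup_j D_j$ and $m \geq 1$, consider the set of
$w \in B^{(2)}$ such that some polynomial in $z, w_1, w_2$ lies within
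$1/m$ of $a$. This set is open, and it is dense by the claim and Lemma
\ref{facts} (i). By Baire's theorem there is a $w$ which lies in all of
these sets.
\end{proof}

\begin{theorem} \label{hull}
There is a compact set $X \subset \Co^3$ with $\widehat{X} \neq X$, such
that $P(X)$ has no nonzero point derivation at any point of $\widehat{X}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{tower} with $F = \emptyset$. Since $M_B = \Omega$,
it shows that $M^2 = M$ for every maximal ideal $M$ of $B$. Let $X$ be the
image of $\Omega_1$ under $(z,w_1,w_2)$. By Lemmas \ref{facts} and
\ref{gen}, $P(X)$ is isometrically isomorphic to $B$, and $\widehat{X}$ is
the image of $\Omega$. The first coordinate has modulus one on $X$, but it
vanishes at some point of $\widehat{X}$.
\end{proof}

The next theorem gives a metrizable example with the properties in
\cite[Theorem 1.2]{GI}.

\begin{theorem} \label{part}
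There is a uniform algebra on a compact metrizable space which has a
nontrivial Gleason part, and which has no nonzero point derivation at any
point of its maximal ideal space.
\end{theorem}

\begin{proof}
Let $A = \Co + \Co z + J$. This is a closed subalgebra of $B$, because $J$
is a closed ideal containing $z^2 - \frac14$. It is separable, so it is a
uniform algebra on the metrizable space $M_A$. Let $\phi_\pm$ be the
characters of $A$ which annihilate $J$ and send $z$ to $\pm\frac12$. They
are evaluations at points of $Z$, and
$J = \ker \phi_+ \cap \ker \phi_-$.

If $\phi$ is any other character of $A$, then $\phi(p) = 1$ for some
$p \in J$, and $b \mapsto \phi(bp)$ is a character of $B$ extending
$\phi$. So every character $\phi$ of $A$ is evaluation at some
$x \in \Omega$. The ideal $J_x$ is the intersection of the kernels of
$\phi_+, \phi_-$ and $\phi$. By Proposition \ref{tower} we have
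$J_x^2 = J_x$. By Lemma \ref{fin} there is no nonzero point derivation at
$\phi$.

Finally, let $f \in \Co + \Co z + J_j$. Let $Tf \in \Co[z]$ be the trace
of $f$ from $L_j$ to $L_0$, divided by the degree of the extension. Then
$Tf(\lambda)$ is the average of $f$ over the fiber $z = \lambda$, counted
with multiplicity. Hence $|Tf| \leq \Vert f \Vert$ on $\Di$, and
$Tf(\pm \frac12) = \phi_\pm(f)$. The Schwarz lemma, applied to the odd
part of $Tf$, gives $|\phi_+(f) - \phi_-(f)| \leq \Vert f \Vert$. Such $f$
are dense in $A$, and so $\Vert \phi_+ - \phi_- \Vert \leq 1$.
\end{proof}

\section{Two generators.}

To reach $\Co^2$ we use unbranched coverings of a planar set without
interior. The set is chosen so that nonpeak points survive in every
covering.

Let $(a_k)$ be a dense sequence in $\Di \setminus \{0\}$. Choose
$c_k > 0$ so small that the function
$$u(\lambda) = \sum_k c_k \log \frac{|\lambda - a_k|}{3} \; , \qquad
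|\lambda| < 2 ,$$
satisfies $u(0) \geq -\frac12$. This function is negative and subharmonic.
The set
$$K = \{ \lambda : |\lambda| \leq 1 \text{ and } u(\lambda) \geq -1 \}$$
is compact and contains $0$. It has no interior, since it omits every
$a_k$. Fix a dense sequence $(b_i)$ in $\Co \setminus K$.

We build a new tower, in which $z : S_j \to U_j$ is a finite unbranched
covering of an open neighborhood $U_j$ of $K$, and $K_j = z^{-1}(K)$.
Begin with $S_0 = U_0 = \Co$. Let $R_j$ be the algebra generated by $z$,
the functions $(z - b_i)^{-1}$, and the roots
$\zeta_0, \dots, \zeta_{j-1}$ adjoined so far. Given $f_j \in R_j$ without
zeros on $K_j$, choose $U_{j+1} \subset U_j$ so that $f_j$ is holomorphic
and has no zeros over $U_{j+1}$. Then put
$$S_{j+1} = \{ (s,\zeta) \in S_j \times \Co : z(s) \in U_{j+1} , \;
\zeta^2 = f_j(s) \} \; ,$$
and let $\zeta_j$ be the coordinate $\zeta$.

Each $K_j$ is nowhere dense in $S_j$, so its image under a function
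holomorphic near $K_j$ is meager in $\Co$. By adding small constants we
see that the functions without zeros on $K_j$ are dense in $R_j$. Hence we
can choose the $f_j$, by a diagonal enumeration, to be dense in
$\bigcup_j R_j$. Let $\Omega$ and $B$ now denote the inverse limit and the
algebra of this tower.

\begin{theorem} \label{two}
There is a compact polynomially convex set $X \subset \Co^2$, not all of
whose points are peak points for $P(X)$, such that $P(X)$ has no nonzero
point derivation at any point.
\end{theorem}

\begin{proof}
By Runge's theorem $R_0$ is dense in $\Ol_0$. Every element of $\Ol_{j+1}$
has the form $g + \zeta_j g'$ with $g, g' \in \Ol_j$. So $R_j$ is dense in
$\Ol_j$ for all $j$, and squares are dense in $B$. A character of $B$
sends $z$ to a point of $K$, and it respects the relations
$\zeta_j^2 = f_j$. Thus $M_B = \Omega$. By Proposition \ref{tower}, $B$
has no nonzero point derivations.

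Next we show that no $x \in \Omega$ with $z(x) = 0$ is a peak point.
Suppose that $g \in R_j$, that $\Vert g \Vert < 1$, and that
$|g| < e^{-1}$ on the part of $\Omega$ where $|z| = 1$. The function
$$v(\lambda) = \max \{ \log |g(s)| : s \in S_j , \; z(s) = \lambda \}$$
is subharmonic near $K$. Choose a small open neighborhood $U$ of $K$ such
that $v < 0$ on $\overline{U}$, and $v < -1$ on $\overline{U} \cap \T$. A
boundary point of $U \cap \Di$ lies either in $\T$, where $v < -1$, or in
$\Di \setminus K$, where $u < -1$. In both cases $u + v < -1$ there. The
maximum principle gives $v(0) \leq -1 - u(0) \leq -\frac12$. Hence
$|g(x)| \leq e^{-1/2}$. By density, the same holds for every $g \in B$
which satisfies the two strict inequalities above. If $p \in B$ peaked at
$x$, then $g = \frac{9}{10} p^n$ would contradict this for large $n$.

It remains to find two generators. Here we follow
\cite[Lemma 2.1]{CGI}. List the functions $(z-b_i)^{-1}$, $1/f_j$ and
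$\zeta_j$ in a single sequence $(g_n)$, so that each $g_n$ is of one of
the following two kinds:
\begin{itemize}
\item $g_n = 1/p$, with $p \in \Co[z, g_1, \dots, g_{n-1}]$;
\item $g_n^2 = p$, with $p$ and $1/p$ in $\Co[z, g_1, \dots, g_{n-1}]$.
\end{itemize}
This is possible because each $f_j$ involves only finitely many of the
generators of $R_j$. Choose $\epsilon_n > 0$ decreasing so fast that
$$\Vert 1/g_n \Vert \sum_{k > n} \epsilon_k \Vert g_k \Vert
< \frac{\epsilon_n}{3} \qquad \text{for all } n .$$
Put $w = \sum_n \epsilon_n g_n$, and let $B'$ be the closed unital algebra
generated by $z$ and $w$.

Suppose that $g_1, \dots, g_{n-1} \in B'$. Subtracting these terms from
$w$, we see that $B'$ contains $g_n(1+r)$ for some $r \in C(\Omega)$ with
$\Vert r \Vert < \frac13$. If $g_n$ is of the first kind, then
multiplication by $p$ shows that $1 + r \in B'$. If it is of the second
kind, then $(1+r)^2 \in B'$. Since $\Vert 2r + r^2 \Vert < 1$, the
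binomial series again gives $1 + r \in B'$. In either case $1+r$ is
invertible in $B'$, and so $g_n \in B'$. By induction $B' = B$.

Let $X$ be the image of $\Omega$ under $(z,w)$. Then $P(X)$ is
isometrically isomorphic to $B$, and $X$ is polynomially convex because
$M_B = \Omega$.
\end{proof}

\vspace{3 mm}

\noindent {\bf Remark.} We have not determined the least number of
products which suffices in these examples. Nor do we know whether the set
in Theorem \ref{hull} can be taken in $\Co^2$.

\end{document}
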